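\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Wone}{\mathsf{W}[1]}
\newcommand{\BP}{\textsc{Bin Packing}}
\newcommand{\VP}{\textsc{Vector Packing}}
\newcommand{\EM}{\textsc{Exact Matching}}
\newcommand{\CEM}{\textsc{Colored Exact Matching}}
\newcommand{\CM}{\textsc{Conjoining Matching}}
\newcommand{\NMTS}{\textsc{Numerical Matching with Target Sums}}
\newcommand{\problem}[4]{%
  \begin{center}\fbox{\begin{tabularx}{0.95\textwidth}{rX}
  \multicolumn{2}{p{0.91\textwidth}}{#1\hfill\textit{Parameter:} #2}\\[.5ex]
  \textit{Input:} & #3\\ \textit{Task:} & #4
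  \end{tabularx}}\end{center}}

\title{The Complexity of Packing Problems with Few Small Item Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\BP{} is fixed-parameter tractable in the number of small items, and also in the
number of distinct item sizes. We study a parameter that lies below both: the
number $d$ of distinct sizes among the small items, that is, among the items that
fill at most a third of a bin. The large items are unrestricted.

Our main result is a classification for every fixed $d$. For $d\le 2$ the problem
has a deterministic polynomial-time algorithm, which rests on a convexity property
that we derive from the mountain climbing theorem. For each $d\ge3$ it is
polynomial-time equivalent to \EM{}, one of the best-known problems in
$\mathsf{RP}$ that is not known to be in $\mathsf{P}$. With $d$ as the parameter it
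is $\Wone$-hard, even if all sizes exceed a quarter of a bin. The reductions come
from one embedding of arbitrary graphs into the integer lattice. We also use it to
classify \NMTS{} by the number of distinct targets, and to show that derandomizing
\VP{} with few small vectors is as hard in dimension four as in arbitrary
dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \BP{}, a list of items has to be distributed over as few bins of equal capacity
as possible. The problem is strongly $\mathsf{NP}$-hard~\cite{GJ79}, and much work
has gone into finding out which features of an instance are responsible. The number
of bins is not a helpful parameter, since the problem is $\Wone$-hard for it even
with unary sizes~\cite{JKMS13}. Two other parameters have been successful.

The first is the number of distinct item sizes. McCormick, Smallwood and
Spieksma~\cite{MSS01} solved the case of two sizes with multiplicities in binary.
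Goemans and Rothvo{\ss}~\cite{GR20} handled any constant number of sizes, and
recently Koana and Kumabe~\cite{KK26} obtained a fixed-parameter algorithm.

The second is the number $k$ of \emph{small} items, which are the items of size at
most a third of the capacity. A bin holds at most two of the other, \emph{large}
items, so for $k=0$ we face a matching problem. Bannach et al.~\cite{BBM20} proved
that \BP{} is fixed-parameter tractable in $k$. They gave randomized algorithms for
its vector versions as well, by a reduction to \CM{}. Their paper ends with two
directions for research. One is to carry the matching approach over to instances
with many small items of few types. The other is to remove the randomness from the
algorithms for vectors.

\paragraph{What it means to have few small types.}
We write $d$ for the number of distinct sizes among the small items. There may be
any number of small items, and the large items may all have different sizes. Thus
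$d$ is at most $k$ and at most the total number of sizes, and it can be constant
while both of those grow linearly with the input.

Neither of the known approaches applies to such instances. The algorithms for few
sizes work with a bounded number of linear constraints, whereas here every large
item needs its own. The algorithms for few small items enumerate partitions or
subsets of the small items. We have to pair up the large items so that the gaps
they leave can take a prescribed number of items of each small size.

\paragraph{Our results.}
We determine the complexity of \BP{} for every fixed $d$. Two small sizes can be
handled with ordinary weighted matchings.

\begin{theorem}\label{thm:two}
\BP{} with at most two distinct small sizes can be solved deterministically in
polynomial time. The optimal number of bins can be computed in polynomial time even
if the multiplicities of the two small sizes are given in binary.
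\end{theorem}

The reason is a structural property. For a given number of bins, consider all pairs
$(a,b)$ such that the large items can be packed together with $a$ items of the
first small size and $b$ items of the second. We show that these pairs are exactly
the lattice points of a convex polygon.

A third small size changes the picture. In \EM{}, we are given a graph with red and
blue edges and ask for a perfect matching with a prescribed number of red edges.
The problem was posed in 1982~\cite{PY82} and has been known to lie in
$\mathsf{RP}$ since 1987~\cite{MVV87}. Whether it lies in $\mathsf{P}$ is open.

\begin{theorem}\label{thm:three}
For every fixed $d\ge3$, \BP{} with at most $d$ distinct small sizes is equivalent
to \EM{} under deterministic polynomial-time many-one reductions. Parameterized by
$d$, the problem is $\Wone$-hard, even if all sizes lie strictly between a quarter
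and a half of the capacity. Both hardness results hold for polynomially bounded
integer sizes.
\end{theorem}

So for every fixed $d\geq 3$ the problem is in $\mathsf{RP}$, and it is in
$\mathsf{P}$ if, and only if, \EM{} is. Moreover, the fixed-parameter algorithms
of~\cite{BBM20} and~\cite{KK26} have no common generalization to the parameter $d$
unless $\mathsf{FPT}=\Wone$.

Our hardness proofs draw an arbitrary graph in $\ZZ^3$ so that two points are
adjacent exactly when their sum belongs to a short list of vectors. The same
drawing settles a classical relative of \BP{}.

\begin{theorem}\label{thm:nmts}
\NMTS{} with at most three distinct targets can be solved deterministically in
polynomial time. For every fixed $t\ge4$, the problem with at most $t$ distinct
targets is polynomial-time equivalent to \EM{} on bipartite graphs. Parameterized
by $t$, it is $\Wone$-hard.
\end{theorem}

Finally, we turn to the second direction of Bannach et al. We do not obtain a
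deterministic fixed-parameter algorithm for \VP{}, and that question remains open.
We show that it cannot be answered without solving the underlying matching problem,
even in a small fixed dimension.

\begin{theorem}\label{thm:vector}
If one of the following problems has a deterministic fixed-parameter algorithm,
then all three do:
\emph{(i)} unweighted \CM{};
\emph{(ii)} \VP{} parameterized by the number of small vectors;
\emph{(iii)} the restriction of \emph{(ii)} to dimension four.
\end{theorem}

\paragraph{Related Work.}
Lassota, {\L}ukasiewicz and Polak~\cite{LLP22} improved the randomized running time
for $k$ small items to $2^k\cdot n^{O(1)}$ by a reduction to exact-weight matching.
Our reduction \emph{to} \EM{} is of the same kind and is the easy half of the
equivalence. \CM{} was introduced by Sorge et al.~\cite{SBNW12}. Its randomized
fixed-parameter algorithms are due to Gutin, Wahlstr\"om and Yeo~\cite{GWY17} and
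to Marx and Pilipczuk~\cite{MP14}.

If the pairing of the large items is fixed in advance, our problem becomes the
scheduling of $d$ job types on machines with different deadlines. McCormick et
al.~\cite{MSS01} solved this for two types, and Theorem~\ref{thm:two} extends their
tractability result to the case in which the pairing has to be found as well.
Kouteck\'y and Zink~\cite{KZ20} proved that the scheduling problem is $\Wone$-hard
in the number of types. This already implies $\Wone$-hardness of \BP{} in $d$ when
arbitrarily tiny items are allowed. The new part of our $\Wone$-hardness result is
that three items per bin suffice. Fellows, Gaspers and Rosamond~\cite{FGR12} showed
that \NMTS{} is fixed-parameter tractable in the number of distinct values in the
two multisets that are to be matched. In Theorem~\ref{thm:nmts} only the targets
are restricted.

Other problems known to be equivalent to \EM{} include top-$k$ perfect
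matching~\cite{ESW23} and a problem from DNA sequencing~\cite{BFKSW07}. A recent
preprint of Goel~\cite{Goel26} derives a deterministic $2^{n^{o(1)}}$-time
algorithm from new lower bounds for the permanent, and a preprint of Du~\cite{Du26}
claims a polynomial-time algorithm for bipartite graphs. We use neither result.

Two ideas in our algorithms have precedents. Switching a matching along part of an
alternating cycle is used by Berger et al.~\cite{BBGS11} and by
Yuster~\cite{Yuster12}, who lose edges at the ends of the switched part. We choose
the ends so that the leftovers fit into one bin, and no bin is lost. The argument
for three targets uses winding numbers of cycles on a cylinder, a simple case of
the homology of flows on surfaces~\cite{CEN12}.

\paragraph{Structure of the document.}
Section~\ref{sec:prelim} defines the problems. Section~\ref{sec:hard} presents the
lattice drawing and the reductions from matching problems to packing problems.
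Section~\ref{sec:back} gives the reductions in the other direction.
Section~\ref{sec:alg} contains the deterministic algorithms for two small sizes and
for three targets, and can be read independently of the preceding two sections. We
close with some open questions.

\section{Preliminaries: Packing and Matching Problems}\label{sec:prelim}

We use the standard notions of parameterized complexity~\cite{CFK15}. All our
reductions are deterministic, and $\NN$ includes zero.

\paragraph{Packing Problems.}
Items are listed one by one unless stated otherwise. Their sizes are positive
rationals that do not exceed the capacity.

\problem{\BP}{Number $d$ of distinct sizes at most $C/3$}
{A list of $n$ item sizes, a capacity $C$, and a number $\mu$.}
{Decide whether the items can be packed into $\mu$ bins of capacity $C$.}

In \VP{}, the sizes and the capacity are non-negative vectors, and the capacity has
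to be respected in every coordinate. Following~\cite{BBM20}, the number of
\emph{small vectors} is the least number of vectors whose removal leaves no three
vectors that fit into one container.

\problem{\NMTS}{Number $t$ of distinct targets}
{Two multisets of $\mu$ integers each, and a multiset of $\mu$ integer targets.}
{Decide whether the first multiset can be matched to the second so that the sums of
the pairs form the multiset of targets.}

Adding a constant to all numbers of the two multisets, and twice that constant to
all targets, makes the numbers positive without changing the answer.

\paragraph{Exact and Conjoining Matchings.}
We work with a version of \EM{} that has several colors. Color $0$ is not counted,
and \EM{} is the case $r=1$.

\problem{\CEM}{Number $r$ of colors}
{A graph $G$, a coloring $\chi\colon E(G)\to\{0,\dots,r\}$, and numbers
$k_1,\dots,k_r$.}
{Decide whether $G$ has a perfect matching with exactly $k_i$ edges of color $i$
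for all $i\in\{1,\dots,r\}$.}

In unweighted \CM{}, we are given a graph $G$, a partition of its nodes, and a
pattern graph $H$ on the parts, possibly with loops. The parameter is
$k=|E(H)|$. An edge of $G$ has \emph{type} $j$ if it joins the parts given by the
$j$th edge of $H$, so every edge has at most one type. We ask for a perfect
matching with at least one edge of each of the $k$ types.

We will use the following observation twice. Suppose an edge is replaced by a path
of odd length. A perfect matching of the new graph contains either all odd-numbered
or all even-numbered edges of the path. These two states correspond to using and to
not using the original edge.

\begin{lemma}\label{lem:w1}
\CEM{} is $\Wone$-hard on bipartite graphs.
\end{lemma}
\begin{proof}
\BP{} with integer sizes in unary is $\Wone$-hard in the number $r$ of
bins~\cite{JKMS13}. We may assume that the total size is exactly $rC$, by adding
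items of size one. For an item of size $w$, create two nodes and join them by $r$
internally disjoint paths of length $2w+1$. On the $i$th path, give color $i$ to
$w$ of the odd-numbered edges and color $0$ to the other edges. A perfect matching
contains the odd-numbered edges of exactly one path per item, and this selects a
bin for the item. Set $k_1=\dots=k_r=C$.
\end{proof}

\section{Reducing Matching Problems to Packing Problems}\label{sec:hard}

All reductions in this section follow the same plan. We first turn a graph into a
set of lattice points in which adjacency depends only on the sum of two points. The
points then become large items, and the admissible sums become small items.

\paragraph{Drawing a Graph in the Lattice.}
Consider an instance of \CEM{} with $r\ge0$ colors. Let the nodes of $G$ be
$1,\dots,n$, and number its edges $1,\dots,m$. We assume that $n$ is even and that
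no node is isolated, as otherwise there is no perfect matching. Let
$\e_1,\e_2,\e_3$ be the unit vectors of $\ZZ^3$. Set $g_0=0$ and $g_i=r+3+i$ for
$1\le i\le r$, and define
\[
 f_i=2g_i\e_3\quad(0\le i\le r),\qquad
 \Delta=\{0,\e_1,\e_2,\e_3\},\qquad
 T=\Delta\cup\{f_1,\dots,f_r\}.
\]
Note that $f_0=0$ belongs to $\Delta$.

Each edge $j$ gets two \emph{routes}, one for each endpoint. One route uses the
\emph{column} $b=2j$ and the other the column $b=-2j$. Put $g=g_{\chi(j)}$. The
route with column $b$ for the endpoint $v$ consists of the lattice points on the
three straight legs
\[
 (0,b,-g)\ \longrightarrow\ (2v,b,-g)\ \longrightarrow\ (2v,b,2)\
 \longrightarrow\ (2v,2m,2).
\]
The legs run in the directions $\e_1$, $\e_3$ and $\e_2$, and the last one may be
empty. The first point of a route is its \emph{foot}, and $(2v,2m,2)$ is the
\emph{root} of $v$. Let $F$ be the set of all points on routes.

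Call a point of $F$ \emph{low} if its third coordinate is less than $2$, and
\emph{high} otherwise. A low point has an even second coordinate, which identifies
its route. A high point has an even first coordinate, which identifies its node.
Hence every $z\in F$ other than a root has a well-defined successor $z^+$ along the
routes. The routes of a node form a tree directed towards its root, and the trees
of different nodes are disjoint.

\begin{claim}\label{clm:induced}
For $z,z'\in F$, we have $z'-z\in\{\e_1,\e_2,\e_3\}$ if, and only if, $z'=z^+$.
\end{claim}
\begin{proof}
Every step of a route adds a unit vector, which gives one direction. Now let $z'-z$
be a unit vector. If both points are low, then $z'-z\neq\e_2$ by parity, so they
lie on the same route. The coordinate sum grows by one with each step of a route,
and thus $z'=z^+$. If both points are high, then $z'-z=\e_2$ by parity, and again
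$z'=z^+$. In the remaining case $z'=z+\e_3$ and the third coordinate of $z$ is $1$.
Then $z$ lies on a second leg and $z'=z^+$.
\end{proof}

We now define
\[
 P^+=\{z\in F\mid z\text{ is not a foot}\},\qquad
 P^-=\{-z\mid z\in F\text{ is not a root}\},\qquad P=P^+\cup P^-.
\]
The first coordinate is at least $1$ on $P^+$ and at most $0$ on $P^-$. It is $0$
exactly on the negated feet. The \emph{sum graph} $\Gamma$ has node set $P$, and
two distinct points $p,q$ are adjacent if $p+q\in T$. For an edge of $G$ whose
routes have the feet $y$ and $y'$, we call $\{-y,-y'\}$ its \emph{middle pair}, and
we call $\{y^+,-y\}$ and $\{y'^+,-y'\}$ its \emph{outer pairs}.

\begin{lemma}\label{lem:drawing}
The edges of $\Gamma$ are the middle pairs and the pairs $\{z',-z\}$ with
$z'\in P^+$, $-z\in P^-$ and $z'\in\{z,z^+\}$. For $i\ge1$, the edges with sum
$f_i$ are the middle pairs of the edges of color $i$.

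The perfect matchings $M$ of $G$ correspond bijectively to the perfect matchings of
$\Gamma$. The matching corresponding to $M$ contains the outer pairs of the edges
in $M$ and the middle pairs of the edges not in $M$.
\end{lemma}
\begin{proof}
Every vector in $T$ has its first and second coordinates in $\{0,1\}$. Two points
of $P^+$ are therefore not adjacent, and two points of $P^-$ can be adjacent only
if both are negated feet. For feet with columns $b,b'$, the second coordinate of
the sum is the even number $-(b+b')$, so adjacency requires $b'=-b$. Then the feet
belong to the same edge $j$, and the sum is $f_{\chi(j)}\in T$.

Now take $z'\in P^+$ and $-z\in P^-$. The third coordinate of $z'-z$ has absolute
value at most $g_r+2$. For $r\ge1$ this is less than $2g_1$, so $z'-z$ is none of
$f_1,\dots,f_r$. By Claim~\ref{clm:induced}, it lies in $\Delta$ exactly if
$z'\in\{z,z^+\}$. This proves the statements about the edges.

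Thus $\Gamma$ has the following form. For each node $v$, take the tree of its
routes without the feet, and subdivide each edge $zz^+$ by the point $-z$. Call the
result $\Gamma_v$. Each edge $vw$ of $G$ contributes a path $y^+,-y,-y',y'^+$ of
length three from $\Gamma_v$ to $\Gamma_w$.

The tree $\Gamma_v$ has one more point of $P^+$ than it has subdividing points, and
the latter have no neighbors outside $\Gamma_v$. A perfect matching of $\Gamma$
therefore contains exactly one outer pair at each $\Gamma_v$. On each path of
length three it contains either both outer pairs or the middle pair. So the edges
whose outer pairs are used form a perfect matching of $G$. Conversely, for any
point $z\in P^+$ of $\Gamma_v$, the forest $\Gamma_v-z$ has a unique perfect
matching, which matches each subdividing point to its neighbor farther from $z$.
Hence every perfect matching of $G$ arises exactly once.
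\end{proof}

The description of $\Gamma$ shows that $|P|$ has the parity of $n$, so
$\mu=|P|/2$ is an integer. The \emph{census} of a perfect matching of $\Gamma$
records, for each $\tau\in T$, the number of its edges with sum $\tau$. Every
census $\nu$ satisfies
\begin{equation}\label{eq:census}
 \sum_{\tau\in T}\nu(\tau)=\mu
 \qquad\text{and}\qquad
 \sum_{\tau\in T}\nu(\tau)\,\tau=\sum_{p\in P}p .
\end{equation}
These equations determine the four values on $\Delta$ from
$\nu(f_1),\dots,\nu(f_r)$. From now on, let $\nu$ be the integer solution
of~\eqref{eq:census} with $\nu(f_i)=|\chi^{-1}(i)|-k_i$ for $1\le i\le r$. By
Lemma~\ref{lem:drawing},
\begin{equation}\label{eq:iff}
 \text{the instance is a ``yes''-instance}\iff
 \Gamma\text{ has a perfect matching with census }\nu .
\end{equation}
If some value of $\nu$ is negative, we output a trivial ``no''-instance. The
construction takes polynomial time, and all coordinates are polynomially bounded.

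\paragraph{The Case of Three Small Sizes.}
Let $r=1$, so that $g_1=5$ and $f_1=10\e_3$. The set $T$ has five elements, and we
have to get by with three small sizes. We save one size by identifying $f_1$ with
$\e_2$, and a second one by letting $\e_1$ stand for a bin without a small item.
For the first step, we fold the lattice by the linear map
\[
 \psi(a,b,c)=(a,\,10b+c),\qquad
 \psi(T)=\psi(\Delta)=\{(0,0),(0,1),(0,10),(1,0)\}.
\]

\begin{claim}\label{clm:fold}
Distinct points $p,q\in P$ are adjacent if, and only if, $\psi(p+q)\in\psi(T)$. A
perfect matching of $\Gamma$ has census $\nu$ if, and only if, exactly
$\nu(\e_2)+\nu(f_1)$ of its edges have $\psi(p+q)=(0,10)$.
\end{claim}
\begin{proof}
Adjacent points clearly satisfy $\psi(p+q)\in\psi(T)$. For the converse, the first
coordinate again rules out two points of $P^+$, and it forces two points of $P^-$
to be negated feet. For negated feet with columns $b,b'$, the second coordinate of
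$\psi(p+q)$ is $g+g'-10(b+b')$ with $g,g'\in\{0,5\}$ and $b+b'$ even. It lies in
$\{0,1,10\}$ only if $b+b'=0$, and then $\{p,q\}$ is a middle pair.

If $p\in P^+$ and $q\in P^-$, then $p+q-\delta$ lies in the kernel of $\psi$ for
some $\delta\in\Delta$. The kernel consists of the multiples of $(0,-1,10)$. The
third coordinate of $p+q-\delta$ has absolute value at most $8$, so
$p+q=\delta$.

For the second statement, $\e_2$ is the only vector in $T$ with a non-zero second
coordinate. By~\eqref{eq:census}, every perfect matching has exactly $\nu(\e_2)$
edges with sum $\e_2$. So the given condition fixes the number of edges with sum
$f_1$, and with it the census.
\end{proof}

Let $K\ge1$ bound the absolute values of all coordinates in $\psi(P)$, and set
\[
 D=2K+\mu+1,\qquad \sigma=D\,(2K+10\mu+1),\qquad L=8\sigma K,\qquad C=2L+\sigma .
\]
For each $p\in P$ with $\psi(p)=(a,x)$, create an item of size
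$L+(\sigma-1)a-Dx$. Its size lies between $6\sigma K>C/3$ and $10\sigma K$, so it
is large. In addition, create
\[
 \nu(0)\text{ items of size }\sigma,\qquad
 \nu(\e_3)\text{ of size }\sigma+D,\qquad
 \nu(\e_2)+\nu(f_1)\text{ of size }\sigma+10D .
\]
These sizes are at most $2\sigma\le C/3$. We say that the item of size $\sigma+Dy$
has \emph{offset} $y$.

\begin{lemma}\label{lem:three}
These items fit into $\mu$ bins of capacity $C$ if, and only if, $\Gamma$ has a
perfect matching with census $\nu$.
\end{lemma}
\begin{proof}
Consider a bin with the large items of $p$ and $q$, where $\psi(p+q)=(A,X)$, and
with $j$ small items of total offset $Y$. Its free space is
\begin{equation}\label{eq:free}
 (1-A-j)\,\sigma+A+D\,(X-Y).
\end{equation}

Given a perfect matching with census $\nu$, open one bin for each edge. If
$(A,X)=(0,y)$, add a small item of offset $y$, which leaves free space $0$. If
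$(A,X)=(1,0)$, add nothing, which leaves free space $1$. This uses all small items.

Conversely, consider a packing. There are $2\mu$ large items, so every bin holds
exactly two. We sum~\eqref{eq:free} over all bins. By~\eqref{eq:census}, the values
$A$ add up to $\nu(\e_1)$, the values $j$ add up to $\mu-\nu(\e_1)$, and the values
$X$ and $Y$ have the same total. The total free space is thus $\nu(\e_1)\le\mu$,
and each bin has free space between $0$ and $\mu$.

In each bin we have $|A|,|X|\le 2K$ and $0\le Y\le10\mu$. Hence~\eqref{eq:free}
gives
\[
 |1-A-j|\,\sigma\le\mu+2K+D(2K+10\mu)<\sigma ,
\]
so $j=1-A$. Next, $D\,|X-Y|\le\mu+2K<D$, so $X=Y$. The free space is therefore $A$.
As $A\ge0$ and $j\ge0$, only two cases remain. Either $A=1$, $j=0$ and $X=0$, or
$A=0$, $j=1$ and $X$ is the offset of the single small item. By
Claim~\ref{clm:fold}, the pairs of large items form a perfect matching of $\Gamma$.
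Its edges with $\psi(p+q)=(0,10)$ are the bins with a small item of offset $10$, so
its census is $\nu$.
\end{proof}

Together with~\eqref{eq:iff}, this reduces \EM{} in polynomial time to \BP{} with
at most three small sizes and polynomially bounded numbers.

\paragraph{The Case of Many Small Sizes.}
Let $r$ be arbitrary. Choose an integer $Z$ that exceeds the absolute value of
every coordinate of every vector $p+q-\tau$ with $p,q\in P$ and $\tau\in T$, and of
every difference of two vectors in $T$. Put $\varphi(a,b,c)=Z^2a+Zb+c$. Then
$\varphi$ is injective on $T$, and $\varphi(p+q)=\varphi(\tau)$ holds only if
$p+q=\tau$.

Choose $K$ larger than all values $|\varphi(p)|$ and $|\varphi(\tau)|$. Create an
item of size $15K+\varphi(p)$ for each $p\in P$, and $\nu(\tau)$ items of size
$12K-\varphi(\tau)$ for each $\tau\in T$. Set $C=42K$. The items of the first kind
have sizes strictly between $C/3$ and $C/2$. Those of the second kind have sizes
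strictly between $C/4$ and $C/3$.

\begin{lemma}\label{lem:many}
These items fit into $\mu$ bins of capacity $C$ if, and only if, $\Gamma$ has a
perfect matching with census $\nu$.
\end{lemma}
\begin{proof}
A bin holds at most three items, of which at most two are large. There are $2\mu$
large and $\mu$ small items, so in a packing each bin has two large items and one
small item. By~\eqref{eq:census} the total size is $\mu C$, so each bin is full.
The items of $p$, $q$ and $\tau$ fill a bin exactly if
$\varphi(p)+\varphi(q)=\varphi(\tau)$, that is, if $p+q=\tau$. Packings therefore
correspond to perfect matchings with census $\nu$.
\end{proof}

There are at most $r+4$ small sizes, so Lemma~\ref{lem:w1} yields the
$\Wone$-hardness in Theorem~\ref{thm:three}.

\paragraph{The Case of Target Sums.}
Suppose that $G$ is bipartite with classes $V_1$ and $V_2$. Let $P_1$ consist of
the points of $P^+$ that come from routes of $V_1$ and the points of $P^-$ that
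come from routes of $V_2$. Let $P_2=P\setminus P_1$. By Lemma~\ref{lem:drawing},
every edge of $\Gamma$ joins $P_1$ to $P_2$. We may assume $|P_1|=|P_2|$, as
otherwise there is no perfect matching.

Take the multisets $\varphi(P_1)$ and $\varphi(P_2)$, and take $\nu(\tau)$ targets
$\varphi(\tau)$ for each $\tau\in T$. The solutions of this instance of \NMTS{} are
the perfect matchings with census $\nu$, and there are at most $r+4$ distinct
targets. By Lemma~\ref{lem:w1}, the problem is $\Wone$-hard in $t$.

For $r=1$, use $\varphi(a,b,c)=Za+10b+c$ instead, with $Z$ larger than the absolute
value of the second coordinate of every $\psi(p+q-\tau)$. Then
$\varphi(p+q)=\varphi(\tau)$ holds exactly if $\psi(p+q)=\psi(\tau)$. There are at
most four distinct targets. By Claim~\ref{clm:fold}, the solutions are again the
perfect matchings with census $\nu$. Hence bipartite \EM{} reduces to the case
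$t=4$.

\paragraph{The Case of Packing Vectors.}
Consider an unweighted instance of \CM{} with graph $G$ and $k$ types. Draw $G$
with $r=0$, so that $T=\Delta$. For $p=(a,b,c)\in P$, let
\[
 \lambda(p)=(k+1)\cdot(2a,\ 2b,\ 2c,\ 1-2a-2b-2c)\in\ZZ^4 .
\]
If $p+q\in\Delta$, then $\lambda(p)+\lambda(q)$ is $2(k+1)$ times a unit vector.
Otherwise it has a coordinate that is at most $-2(k+1)$.

For each edge of $G$ that has a type $j$, choose one of its two feet $y$. We
\emph{mark} the outer pair $\{y^+,-y\}$ by setting
\[
 \pi(-y)=(0,j,0,0),\qquad \pi(y^+)=(0,0,k+1-j,0).
\]
For all other points set $\pi(p)=0$. Let $L$ be four times the largest absolute
value of a coordinate of any $\lambda(p)+\pi(p)$. The capacity is $2L$ in every
coordinate. We create the vector $(L,L,L,L)-\lambda(p)-\pi(p)$ for each $p\in P$,
and the vector $s_j=(0,j,k+1-j,0)$ for each type $j$. The vectors of the first kind
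have all coordinates in $[3L/4,5L/4]$, so no three of them fit together. Hence
there are at most $k$ small vectors.

\begin{lemma}\label{lem:vector}
These vectors fit into $\mu$ containers if, and only if, $G$ has a perfect matching
with an edge of each type.
\end{lemma}
\begin{proof}
In a packing, each container holds the vectors of exactly two points $p,q\in P$.
They leave the free space $\lambda(p)+\lambda(q)+\pi(p)+\pi(q)$. The coordinates of
$\pi$ lie between $0$ and $k$, so the free space is non-negative exactly if $p$ and
$q$ are adjacent in $\Gamma$.

A vector $s_i$ needs positive space in both the second and the third coordinate. By
Lemma~\ref{lem:drawing}, the edges at a point $-y$ or $y^+$ have sum $0$ or $\e_1$.
So an edge with sum $\e_2$ or $\e_3$ has $\pi=0$ on both ends, and it leaves space
in only one of these two coordinates. An edge with sum $0$ or $\e_1$ leaves space
in both only if it is a marked pair. If its type is $j$, this space is
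$(j,k+1-j)$. It can take $s_j$, but no other $s_i$ and no two of these vectors.

A packing therefore exists exactly if $\Gamma$ has a perfect matching with a marked
pair of each type. Lemma~\ref{lem:drawing} completes the proof.
\end{proof}

This reduction takes polynomial time and does not increase the parameter.

\section{Find Packings with Exact Matchings}\label{sec:back}

We now give the opposite reductions, which use a standard encoding of weights.

\begin{lemma}\label{lem:labels}
Let $G$ be a multigraph on $N$ nodes whose edges have labels in
$\{0,\dots,W\}^d$, and let $z\in\NN^d$. The question of whether $G$ has a perfect
matching with label sum $z$ reduces to \EM{} in time polynomial in the size of $G$
and in $(NW+1)^d$. The reduction preserves bipartiteness.
\end{lemma}
\begin{proof}
We may assume that no coordinate of $z$ exceeds $NW$. Read each label as a
$d$-digit number in base $NW+1$. Adding the labels of a matching produces no
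carries, so we ask for a perfect matching of one given total weight. Replace each
edge of weight $w$ by a path of length $2w+3$, and color $w$ of its odd-numbered
edges red. The number of red edges in a perfect matching of the new graph is the
weight of the corresponding matching of $G$.
\end{proof}

Consider an instance of \BP{} with $\mu$ bins. If it has more than $2\mu$ large
items, the answer is ``no''. Otherwise, add dummy items of size zero until large
items and dummies number exactly $2\mu$, and call all of them \emph{anchors}. The
instance is a ``yes''-instance exactly if it has a packing with two anchors in each
bin.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The two hardness statements follow from Lemmas~\ref{lem:three}, \ref{lem:many}
and~\ref{lem:w1}. It remains to reduce \BP{} with small sizes $s_1,\dots,s_d$ to
\EM{}. We may assume $\mu\le n$. Build a multigraph on the anchors. Two anchors are
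joined by an edge with label $a\in\{0,\dots,n\}^d$ whenever they fit into a bin
together with $a_i$ items of size $s_i$ for all $i$. Packings correspond to perfect
matchings whose label sum is the vector of multiplicities. The multigraph has
$n^{O(d)}$ edges, so for fixed $d$ Lemma~\ref{lem:labels} gives a polynomial-time
reduction.
\end{proof}

For \NMTS{}, join two numbers from different multisets if their sum is the $i$th of
the $t$ distinct targets, and label the edge by the $i$th unit vector.
Lemma~\ref{lem:labels} then gives a reduction to bipartite \EM{}. With
Section~\ref{sec:hard}, this proves the second and third statements of
Theorem~\ref{thm:nmts}.

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
An algorithm for (ii) is one for (iii), and an algorithm for (iii) gives one for
(i) by Lemma~\ref{lem:vector}. Bannach et al.~\cite[Sections~3 and~4]{BBM20} reduce
(ii) deterministically to $f(k)\cdot n^{O(1)}$ instances of \CM{} with parameter
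$k+O(1)$. In those instances every perfect matching meets the weight bound, so the
weights can be dropped. Hence an algorithm for (i) gives one for (ii).
\end{proof}

\section{A Deterministic Algorithm for Bin Packing with Two Small Sizes}
\label{sec:alg}

We scale the capacity to $1$ and denote the two small sizes by $s_1,s_2>0$. One or
both may have multiplicity zero. As in Section~\ref{sec:back}, we add dummies to
obtain $2\mu$ anchors, and we write $s(v)$ for the size of the anchor $v$.

For the moment we forget the multiplicities. A \emph{solution} is a perfect
matching of the anchors together with a \emph{load} $(a,b)\in\NN^2$ for each pair
$\{u,v\}$, such that $s(u)+s(v)+as_1+bs_2\le1$. We refer to a pair with its load as
a bin. The \emph{yield} of a solution is the sum of its loads, and
$\mathcal{Y}\subseteq\NN^2$ is the set of all yields. This set is finite. It is
also closed downwards, since small items can be removed from a solution. We have to
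decide whether the pair of multiplicities lies in $\mathcal{Y}$. The algorithm
rests on the following lemma.

\begin{lemma}\label{lem:convex}
$\mathcal{Y}=\conv(\mathcal{Y})\cap\ZZ^2$.
\end{lemma}

Its proof uses the mountain climbing theorem. Informally, two climbers who start on
opposite sides of a mountain can reach the summit while always staying at the same
height, although they may have to go back at times.

\begin{fact}[\cite{Homma52,Whittaker66,GPY89}]\label{fact:climb}
Let $f,g\colon[0,1]\to[0,1]$ be continuous, piecewise linear, and not constant on
any interval, with $f(0)=g(0)=0$ and $f(1)=g(1)=1$. Then there are continuous maps
$\alpha,\beta\colon[0,1]\to[0,1]$ with $\alpha(0)=\beta(0)=0$,
$\alpha(1)=\beta(1)=1$ and $f\circ\alpha=g\circ\beta$.
\end{fact}

\paragraph{About the Structure of Solutions.}
Call two solutions \emph{neighbors} if they differ in at most one alternating
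cycle. That is, there are distinct anchors $v_1,\dots,v_{2h}$ with $h\ge1$ such
that one solution pairs each $v_{2i-1}$ with $v_{2i}$, the other pairs each
$v_{2i}$ with $v_{2i+1}$, and both have the same bins on all other anchors. Indices
are taken modulo $2h$. For $h=1$, the two solutions have the same pairs and may
differ in one load.

Fix neighbors $M_0$ and $M_1$ with yields $y$ and $y+(A,B)$, where $A>0$. Let $M_1$
be the one that pairs $v_{2i-1}$ with $v_{2i}$. We draw each of the $2h$ bins on
the cycle as a vertical interval $[0,1]$. The anchor with the odd index is at the
bottom, the anchor with the even index is at the top, and the small items are
stacked on the bottom anchor in any order.

Now we walk through the space between the anchors. We start at height $s(v_1)$ in
the bin $\{v_1,v_2\}$ of $M_1$ and go up to height $1-s(v_2)$. There we change to
the bin $\{v_2,v_3\}$ of $M_0$ and go down to height $s(v_3)$. We change to the bin
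$\{v_3,v_4\}$ of $M_1$, go up again, and continue periodically. So we ascend in the
bins of $M_1$ and descend in the bins of $M_0$, and the height never jumps.

We walk at unit speed, and we let $U(\tau)$ be the height at time $\tau\in\RR$. The
period $\ell$ of the walk is positive because $A>0$. Let $a(\tau)$ count the items
of size $s_1$ passed since time $0$, positively on the way up and negatively on the
way down. An item that is partly passed counts proportionally. Define $b(\tau)$ in
the same way for size $s_2$. The three functions are continuous, and
\[
 U(\tau+\ell)=U(\tau),\qquad a(\tau+\ell)=a(\tau)+A,\qquad b(\tau+\ell)=b(\tau)+B .
\]
While we cross an item of size $s_1$, both $b$ and $U-s_1a$ are constant. While we
cross an item of size $s_2$, both $a$ and $U-s_2b$ are constant. A time is
\emph{clean} if we are not in the interior of a small item, or equivalently, if $a$
and $b$ are both integers.

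\begin{claim}\label{clm:cut}
Let $\tau<\tau'<\tau+\ell$ be clean times with $U(\tau')\le U(\tau)$. Then there is
a solution with yield $y+\bigl(a(\tau')-a(\tau),\,b(\tau')-b(\tau)\bigr)$ that is a
neighbor of both $M_0$ and $M_1$.
\end{claim}
\begin{proof}
Number the bins by $\ZZ$ in the order in which the walk visits them. Let $\tau$
belong to bin $i$ and $\tau'$ to bin $i'$, choosing arbitrarily at a change of
bins. Then $i\le i'\le i+2h$. The new solution consists of
\begin{itemize}
\item the common bins of $M_0$ and $M_1$ outside the cycle,
\item the bins of $M_1$ with numbers strictly between $i$ and $i'$,
\item the bins of $M_0$ with numbers strictly between $i'$ and $i+2h$, and
\item one \emph{closing bin}, made of everything above height $U(\tau)$ in bin $i$
and everything below height $U(\tau')$ in bin $i'$.
\end{itemize}
The closing bin contains the top anchor of bin $i$ and the bottom anchor of bin
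$i'$. No small item is cut because both times are clean. The two parts do not
overlap because $U(\tau')\le U(\tau)$.

We check that each anchor is used once. If $i'=i$, then $U(\tau')\le U(\tau)$ means
that we descend in this bin, and the result is $M_0$ with some small items removed.
If $i'=i+2h$, it means that we ascend in this bin, and the result is $M_1$ with
some small items removed.

Now let $i<i'<i+2h$. Delete the two anchors of the closing bin from the cycle. One
has an even and one an odd index, so two paths with evenly many anchors remain,
each possibly empty. The top anchor of bin $i$ is where the walk leaves that bin if
it ascends, and where it enters the bin if it descends. Likewise, the bottom anchor
of bin $i'$ is where the walk enters if it ascends, and where it leaves if it
descends. In all four cases, one of the two paths is perfectly matched by the bins
of $M_1$ strictly between $i$ and $i'$. The other is perfectly matched by the bins
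of $M_0$ strictly between $i'$ and $i+2h$. So we have a solution.

It differs from $M_0$ only on the first path and the closing bin, where the two
matchings form one alternating cycle. The same holds for $M_1$ and the second path.
Finally, compared with $M_0$, we have gained the small items of $M_1$ that the walk
passes between $\tau$ and $\tau'$, and we have lost those of $M_0$ that it passes.
This gives the stated yield.
\end{proof}

\begin{claim}\label{clm:split}
For every integer $j$ with $0<j<A$, there is a real number $\beta$ and there are
solutions with the yields
\[
 y+\bigl(j,\ \lfloor\beta\rfloor\bigr)\qquad\text{and}\qquad
 y+\bigl(A-j,\ B-\lceil\beta\rceil\bigr),
\]
each of which is a neighbor of both $M_0$ and $M_1$.
\end{claim}
\begin{proof}
Let $U$ attain its maximum at $\tau_0$ and its minimum at
$\tau_1\in(\tau_0,\tau_0+\ell)$. Let two climbers start at $\tau_0$, one heading
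back to $\tau_1-\ell$ and the other forward to $\tau_1$. The function $U$ is
piecewise linear with slopes $\pm1$, so Fact~\ref{fact:climb} applies after
rescaling. The climbers can move continuously such that their times
$\tau\in[\tau_1-\ell,\tau_0]$ and $\tau'\in[\tau_0,\tau_1]$ always satisfy
$U(\tau)=U(\tau')$. Meanwhile $a(\tau')-a(\tau)$ changes continuously from $0$ to
$A$. At some moment we therefore have
\[
 U(\tau')=U(\tau)\qquad\text{and}\qquad a(\tau')-a(\tau)=j .
\]

If $a(\tau)$ is not an integer, both times lie inside items of size $s_1$, and
$a(\tau)$ and $a(\tau')$ have the same fractional part. Move each of them to the
end of its item at which $a$ is rounded down. Both heights drop by the same amount,
so the two equations remain true. We may thus assume that $a(\tau)$ and $a(\tau')$
are integers.

Put $\beta=b(\tau')-b(\tau)$. Each of the two times is now clean or lies inside an
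item of size $s_2$. In the latter case we can move it to either end of that item,
which rounds its value of $b$ down or up. Rounding both values down makes their
difference $\lfloor\beta\rfloor$ or $\lceil\beta\rceil$. If $\beta$ is not an
integer, we get the other of these two differences by rounding up the value with
the larger fractional part and rounding down the other one.

So there are clean times $\rho,\rho'$ with $b(\rho')-b(\rho)=\lfloor\beta\rfloor$,
and clean times $\eta,\eta'$ with $b(\eta')-b(\eta)=\lceil\beta\rceil$. For both
pairs the difference in $a$ is still $j$. Since $U-s_2b$ is unaffected by the
rounding,
\[
 U(\rho')-U(\rho)=s_2\,(\lfloor\beta\rfloor-\beta)\le0
 \qquad\text{and}\qquad
 U(\eta')-U(\eta)=s_2\,(\lceil\beta\rceil-\beta)\ge0 .
\]
The moves preserve the order of the times. Indeed, $1\le j\le A-1$ implies that
$\tau'$ does not lie inside the same crossing of an item as $\tau$ or as
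$\tau+\ell$, and also that it cannot come to coincide with either of them. Hence
$\rho<\rho'<\rho+\ell$ and $\eta<\eta'<\eta+\ell$.

Claim~\ref{clm:cut} for $\rho,\rho'$ gives the first solution. For $\eta'$ and
$\eta+\ell$ it gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Consider a lattice point of $\conv(\mathcal{Y})$ with first coordinate $a^*$, and
let $(a^*,b^*)$ be the highest point of $\conv(\mathcal{Y})$ with that first
coordinate. As $\mathcal{Y}$ is closed downwards, it suffices to find a yield
$(a^*,b)$ with $b\ge\lfloor b^*\rfloor$.

Choose a non-vertical line through $(a^*,b^*)$ such that $\mathcal{Y}$ lies on or
below it. Call a solution \emph{tight} if its yield is on this line. If a tight
solution has first coordinate $a^*$, we are done, so assume that none has. The
point $(a^*,b^*)$ is a convex combination of tight yields. Hence there is a tight
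solution $M$ to the left of $a^*$ and a tight solution $M'$ to the right of it.

The union of their matchings splits the anchors into alternating cycles, where a
common pair counts as a cycle with $h=1$. Using the bins of $M'$ on some of these
cycles and the bins of $M$ on the others gives a solution, and so does the
complementary choice. The two yields add up to the sum of the yields of $M$ and
$M'$. Neither lies above the line, so both lie on it. By switching the cycles one
at a time, we thus find tight neighbors $M_0$ and $M_1$ with $M_0$ to the left and
$M_1$ to the right of $a^*$.

Among all such pairs of neighbors, take one whose yields $y=(y_1,y_2)$ and
$y+(A,B)$ have the smallest possible $A$. Apply Claim~\ref{clm:split} with
$j=a^*-y_1$. The line has slope $B/A$, so $b^*=y_2+jB/A$.

The second solution of the claim does not lie above the line. This means
$B-\lceil\beta\rceil\le(A-j)B/A$, that is, $\lceil\beta\rceil\ge jB/A$. Suppose
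that equality holds. Then this solution is tight, lies strictly between $M_0$ and
$M_1$, and is a neighbor of both. Its first coordinate is not $a^*$ by assumption.
So together with $M_0$ or $M_1$ it forms a pair with a smaller value of $A$, a
contradiction.

Therefore $\lceil\beta\rceil>jB/A$, and hence
$\lfloor\beta\rfloor\ge\lceil\beta\rceil-1\ge\lfloor jB/A\rfloor$. The first
solution of the claim has the yield $(a^*,\,y_2+\lfloor\beta\rfloor)$, whose second
coordinate is at least $\lfloor b^*\rfloor$.
\end{proof}

\paragraph{The Complete Algorithm.}
By Lemma~\ref{lem:convex}, it suffices to test whether the pair of multiplicities
lies in the polygon $\conv(\mathcal{Y})$.

We can maximize any rational linear function over this polygon in polynomial time.
For each pair of anchors that fits into a bin, we compute the best load. This is an
integer program in two variables~\cite{Lenstra83}. We use its value as the weight
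of the pair and compute a perfect matching of maximum weight~\cite{Edmonds65}. If
there is no perfect matching, then $\mathcal{Y}$ is empty and we answer ``no''.

The vertices of the polygon are integer points of polynomial encoding length. For
such a polytope, a polynomial-time algorithm for linear optimization gives a
polynomial-time algorithm for separation, and hence for
membership~\cite[Theorem~6.4.9]{GLS88}. So we can decide whether $\mu$ bins
suffice, and a binary search finds the optimal $\mu$.

If the multiplicities are given in binary, $\mu$ may be exponentially large.
Suppose it exceeds the number $n_L$ of large items. Then every solution has at
least $\mu-n_L$ bins with two dummies. To optimize a linear function, we compute
the best load of one such bin, multiply it by $\mu-n_L$, and solve the matching
problem for the remaining $n_L$ bins only. The rest of the algorithm is unchanged.

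If the items are listed one by one, we can also construct a packing. The test works
for any set of anchors and any multiplicities. We take one anchor, try all partners
and all loads within the remaining multiplicities, and keep a choice after which
the remaining instance is still a ``yes''-instance. Repeating this $\mu$ times
takes polynomial time and proves Theorem~\ref{thm:two}.

\paragraph{The Case of Three Targets.}
It remains to prove the first statement of Theorem~\ref{thm:nmts}. We may assume
that there are exactly three target values, some possibly with multiplicity zero.
After shifting the second multiset and the targets, they are $0<\alpha<\beta$.

Join two numbers from different multisets if their sum is one of these values. For
a perfect matching of this bipartite graph, let $\nu_\alpha$ and $\nu_\beta$ count
the edges with sums $\alpha$ and $\beta$. Then $\alpha\nu_\alpha+\beta\nu_\beta$ is
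the total of both multisets. We reject unless the prescribed multiplicities satisfy
the same equation. Any two integer solutions of this equation differ by an integer
multiple of $\xi=(\beta,-\alpha)/\gcd(\alpha,\beta)$.

\begin{claim}\label{clm:interval}
Any two perfect matchings are connected by a sequence of perfect matchings in which
each step changes $(\nu_\alpha,\nu_\beta)$ by $0$ or $\pm\xi$.
\end{claim}
\begin{proof}
Merge equal numbers within each multiset to obtain a simple bipartite graph on the
values. Up to renaming equal numbers, perfect matchings correspond to non-negative
integer edge multiplicities with prescribed degrees. The difference of two such
assignments decomposes into simple cycles that alternately increase and decrease
multiplicities, each in the direction of the difference. We can apply these cycles
one at a time, so it suffices to consider a single cycle.

Draw the hexagonal lattice in the plane as follows. For each $(i,j)\in\ZZ^2$, put a
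right node at $(i,j)$ and a left node at $(i+\frac13,j+\frac13)$. Join this left
node by straight segments to the right nodes $(i,j)$, $(i+1,j)$ and $(i,j+1)$. Let
$x$ be a value of the first multiset on our cycle. Give the left node with index
$(i,j)$ the value $x-i\alpha-j\beta$, and the right node with index $(i,j)$ the
value $-x+i\alpha+j\beta$. The three edges at each left node then have the sums
$0$, $\alpha$ and $\beta$.

Two nodes on the same side have the same value exactly if their indices differ by a
multiple of $\xi$. The component of $x$ in the graph on the values is thus drawn
without crossings on the cylinder $\RR^2/\ZZ\xi$. Traverse our cycle so that the
increased edges go from left to right, and lift it to the plane. The displacement
of the lift is the change in $(\nu_\alpha,\nu_\beta)$. A simple closed curve on a
cylinder winds around it at most once, so this displacement is $0$ or $\pm\xi$.
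\end{proof}

By Claim~\ref{clm:interval}, the answer is ``yes'' exactly if the prescribed value
of $\nu_\beta$ lies between the minimum and the maximum of $\nu_\beta$ over all
perfect matchings. Two weighted matching computations decide this, which completes
the proof of Theorem~\ref{thm:nmts}.

\section{Conclusion and Further Work}\label{sec:conclusion}

We classified \BP{} by the number of distinct small sizes. With at most two sizes,
the attainable numbers of small items are the lattice points of a polygon, and
weighted matching solves the problem. With any fixed larger number of sizes, the
problem is equivalent to \EM{}. As a parameter, this number leads to
$\Wone$-hardness. \NMTS{} behaves in the same way, with the threshold between three
and four targets.

The existence of a deterministic fixed-parameter algorithm for \CM{} is still open.
By Theorem~\ref{thm:vector}, its unweighted form is the same question as the one
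for \VP{} in dimension four. Dimension one has such an algorithm~\cite{BBM20}, and
we do not know what happens in dimensions two and three.

Our hardness proofs need bins with almost no free space, so they say little about
approximation. It would be interesting to know whether a packing with
$\mathrm{OPT}+O(1)$ bins can be found in time $f(d)\cdot n^{O(1)}$.

\end{document}
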